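\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemm}[prop]{Lemma}
\def\Remark{\noindent\textbf{Remark.}\ }
\def\Remarks{\noindent\textbf{Remarks.}\ }

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\WF}{WF}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Sd}{{\mathbb S}}
\newcommand{\DD}{{\mathscr D}'}
\newcommand{\CI}{C^{\infty}}

\title[The scattering matrix from two charts]{A short construction of the scattering matrix for 0th order pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

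\begin{abstract}
We give short proofs of Wang's two theorems on self-adjoint 0th order pseudodifferential operators with Morse--Smale dynamics on a closed surface: the scattering matrix exists and is unitary, and up to explicit Fourier multipliers it is a Fourier integral operator. We cover the characteristic set by two charts in which the operator is essentially a linear vector field, and invert that vector field by an elementary integral. No radial estimate, limiting absorption principle or semiclassical analysis is used. Embedded eigenvalues need no separate treatment, and the subprincipal symbol is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the generalized eigenfunctions of a self-adjoint pseudodifferential operator $P$ of order $0$ on a closed surface. We parametrize them by incoming and by outgoing data, prove that the map between the two is unitary, and describe that map microlocally.

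These operators were introduced by Colin de Verdi\`ere and Saint-Raymond \cite{CS} as a model for internal waves, and were studied further by Dyatlov and Zworski \cite{DZ} and by Colin de Verdi\`ere \cite{C}. The scattering matrix and the two theorems below are due to Wang \cite{W}. Our contribution is a simpler proof.

\subsection{Main results}
Let $P\in\Psi^0(M)$, $\omega\in\RR$ and the Lagrangian cones $\Lambda^\pm$ be as in \S\ref{assumption}. Each cone has $d$ components. We write $\Sd$ for the disjoint union of $d$ copies of $\mathbb S^1=\RR/2\pi\ZZ$, so that $\CI(\Sd)=\CI(\mathbb S^1;\CC^d)$.

Let $\mathscr A$ be the kernel of $P-\omega$ in $L^2(M)$. It is a finite dimensional subspace of $\CI(M)$ (Lemma \ref{eigen}), and we denote its orthogonal complement in $\DD(M)$ by $\DD_\perp$. With $I^m$ denoting Lagrangian distributions of order $m$, put
\begin{align*}
\mathcal Z&:=\{u\in\DD_\perp\cap(I^0(\Lambda^-)+I^0(\Lambda^+)):\ (P-\omega)u=0\},\\
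\mathcal D^\pm&:=\{u\in\DD_\perp\cap I^0(\Lambda^\pm):\ (P-\omega)u\in\CI\}\big/(\CI\cap\DD_\perp).
\end{align*}

\begin{theo}\label{theorem1}
Under the assumptions of \S\ref{assumption} there are linear maps $H_0^\pm:\CI(\Sd)\to\mathcal D^\pm$ and $\mathbf S:\CI(\Sd)\to\CI(\Sd)$ with the following properties.
\begin{enumerate}
\item $H_0^+$ and $H_0^-$ are bijective.
\item Each $u\in\mathcal Z$ lies in $H_0^-f^-+H_0^+f^+$ for exactly one pair $f^\pm\in\CI(\Sd)$.
\item Given $f^-\in\CI(\Sd)$, there is exactly one $f^+\in\CI(\Sd)$ for which $H_0^-f^-+H_0^+f^+$ contains an element of $\mathcal Z$.
\item The pairs in (2) satisfy $f^+=\mathbf Sf^-$.
\item $\mathbf S$ extends to a unitary operator on $L^2(\Sd)$.
\end{enumerate}
\end{theo}

As in \cite{W}, the function $f$ is the principal symbol of $H_0^\pm f$, read on circles transversal to the flow in $\Lambda^\pm$; see \eqref{symbol}.

For the second theorem we need coordinates. Let $e^{-2\pi\lambda_j^\pm}$ be the derivative of the Poincar\'e map of the $j$th attracting ($+$) or repelling ($-$) cycle, so that $\pm\lambda_j^\pm>0$. We regard $\lambda=\lambda^\pm$ as a locally constant function on $\Sd$ and on $Y:=\RR_{x_1}\times\Sd_{x_2}$, and put
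\begin{equation}\label{model}
q:=\xi_2-\lambda x_1\xi_1,\qquad \Xi:=\{q=0,\ \xi_1>0\}\subset T^*Y .
\end{equation}
The normal form coordinates of Lemma \ref{classical} are diffeomorphisms $\Phi_\pm:\Xi\to\Sigma\setminus\Lambda^\mp$, where $\Sigma$ is the characteristic set of $P-\omega$.

\begin{defi}
Let $\theta(\mu):=\arg(i\Gamma(1-i\mu))$. We define unitary Fourier multipliers on $\Sd$, and maps from $T^*\Sd\setminus0$ to $\Sigma$, by
\[
\mathbf T^\pm:=e^{-i\theta(D/\lambda^\pm)},\qquad
\mathbf j^\pm(y,\eta):=\Phi_\pm\big(\sgn(\eta/\lambda^\pm),\,y,\,|\eta/\lambda^\pm|,\,\eta\big).
\]
\end{defi}

These are the maps of \cite[\S1.1, \S8]{W}, with signs arranged so that $\xi_1>0$. The image of $\mathbf j^\pm$ is $\Phi_\pm(\Xi\cap\{|x_1|=1\})$.

\begin{theo}\label{theorem2}
Under the same assumptions, $\mathbf S_{\rm rel}:=(\mathbf T^+)^*\mathbf S\mathbf T^-$ extends to $\DD(\Sd)$ as a Fourier integral operator of order $0$. Its canonical transformation sends $(z,\zeta)$ to the unique $(y,\eta)$ such that $\mathbf j^+(y,\eta)$ is on the bicharacteristic through $\mathbf j^-(z,\zeta)$.
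\end{theo}

These results are analogs of theorems of Melrose \cite{M}, Melrose--Zworski \cite{MZ} and Vasy \cite{V} on asymptotically Euclidean spaces. The proof of Theorem \ref{theorem1} in \cite{W} rests on radial estimates, the limiting absorption principle, the Lagrangian regularity theorem of \cite{DZ}, and a boundary pairing computed by semiclassical stationary phase. The proof of Theorem \ref{theorem2} adds the normal form of \cite{CS}, the parametrices of \cite{DH}, and two clean compositions with positive excess. Eigenvalues are treated afterwards.

Of these tools we keep only the normal form, which we prove. We use it on sets so large that the chart of the attracting cycles and the chart of the repelling cycles together cover $\Sigma$. Then nothing is left to propagate, and two formulas for the model do the work. The integral \eqref{E} solves the transport equations of the normal form and solves $(P-\omega)u=g$ modulo smooth functions. The formula \eqref{Rx} for the model solutions gives Lagrangian regularity, smoothness of eigenfunctions and the boundary pairing. Theorem \ref{theorem2} is the change from one chart to the other.

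\medskip
\Remarks
1. In \cite{W}, Theorem \ref{theorem2} assumes that the subprincipal symbol vanishes. We do not need this. The sharp resolvent bounds of \cite[\S3]{W} belong to neither theorem, and we neither use nor reprove them.

\noindent
2. The model, its normal form when the subprincipal symbol vanishes, and the expansion of microlocal solutions in homogeneous distributions come from \cite[\S\S6--7]{CS}; see also \cite[\S6.2]{C}. Our \S\S\ref{ms}--\ref{nf} are a variant of that material. The last step of Lemma \ref{classical} is an easy case of a theorem of Giroux \cite{G}. Unitarity is deduced from a boundary pairing as in \cite{M,W}. Computing it as a flux, with the coefficients \eqref{gamma}, is familiar from work on hyperbolic fixed points \cite{HS,CP}. The compactness and duality argument in Proposition \ref{solve} is classical; compare \cite[\S6.3]{DH}.

\subsection{Assumptions on $P$}\label{assumption}
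Let $M$ be a closed surface with a smooth positive density. Let $P\in\Psi^0(M)$ be classical and self-adjoint, with homogeneous principal symbol $p$. We assume that $\omega$ is a regular value of $p$ and put $\Sigma:=p^{-1}(\omega)\subset T^*M\setminus0$. The quotient $\Sigma/\RR^+$ is a compact orientable surface, on which $|\xi|H_p$ induces a vector field $X$.

We assume that $X$ is Morse--Smale without fixed points. That is, $X$ has no zeros, it has finitely many closed orbits, all hyperbolic, and every other orbit tends to a repelling cycle in the past and to an attracting cycle in the future. The cones over the attracting and the repelling cycles are $\Lambda^+$ and $\Lambda^-$.

These assumptions hold for every $\omega$ allowed in \cite[\S\S1.2--1.3]{W}. We assume nothing about eigenvalues. Replacing $P$ by $P-\omega$, \emph{we take $\omega=0$ from now on}.

\subsection{Organization of this paper}
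In \S\ref{pre} we list the standard facts we use. In \S\ref{ms} we solve the model equation, and in \S\ref{nf} we reduce $P$ to it. In \S\ref{smooth} we define the data of a solution, and in \S\ref{boundary} we compute the boundary pairing. Theorem \ref{theorem1} is proved in \S\ref{sm} and Theorem \ref{theorem2} in \S\ref{fio}.

\section{Preliminaries}\label{pre}

The pairing $\langle\cdot,\cdot\rangle$ is linear in its first argument. We write ``$u\equiv v$ on $Z$'' if $\WF(u-v)\cap Z=\emptyset$. Lagrangian distributions and Fourier integral operators have symbols of type $(1,0)$, as in \cite{H4,W}. On a closed surface, $I^0\subset H^s$ for $s<-\frac12$.

We use the basic calculus of \cite[\S\S25.2--25.3]{H4}. If canonical relations compose transversally, properly and injectively, the operators compose and their orders add. An operator $A$ of order $m$ associated to a canonical transformation $\Phi$ maps $H^s$ to $H^{s-m}$ and $I^k(\Lambda)$ to $I^{k+m}(\Phi(\Lambda))$, moves wavefront sets by $\Phi$, and has a microlocal inverse where it is elliptic. By Egorov's theorem, $A^*PA$ is pseudodifferential with principal symbol $|\sigma(A)|^2\Phi^*p$. Distributions with disjoint wavefront sets, one of them compactly supported, can be paired \cite[\S8.2]{H1}. For properly supported $A$ we then have
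\begin{equation}\label{adjoint}
\langle Au,v\rangle=\langle u,A^*v\rangle\quad\text{if}\quad \WF'(A)\cap(\WF(v)\times\WF(u))=\emptyset .
\end{equation}

From dynamics we need only Sternberg's theorem \cite{S}: a germ of a smooth diffeomorphism of $(\RR,0)$ with derivative $c>0$, $c\ne1$, at $0$ is smoothly conjugate to $w\mapsto cw$.

\section{The model operator}\label{ms}

Let $\lambda$ be $\lambda^+$ or $\lambda^-$. For $0<a\le\infty$ let $Y_a$ and $\Xi_a$ be the parts of $Y$ and $\Xi$ where $|x_1|<a$, and let $\Lambda_0:=\Xi\cap\{x_1=0\}$. Put
\[
V:=x_1\partial_{x_1}-\lambda^{-1}\partial_{x_2},\qquad
Q:=i\lambda(V+\tfrac12)=D_{x_2}-\tfrac\lambda2(x_1D_{x_1}+D_{x_1}x_1).
\]
Then $Q$ is formally self-adjoint with principal symbol $q$.

\begin{lemm}\label{inverse}
For $\tau>0$ the operator
\begin{equation}\label{E}
E_\tau g(x):=\int_0^1g(sx_1,\,x_2-\lambda^{-1}\log s)\,s^{\tau-1}\,ds
\end{equation}
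is continuous on $C^k(Y_a)$, $0\le k\le\infty$, and $(V+\tau)E_\tau g=E_\tau(V+\tau)g=g$ for $g\in C^1$.
\end{lemm}

\begin{proof}
Differentiation under the integral sign gives continuity and $VE_\tau g=E_\tau Vg$. The integrand of $E_\tau(V+\tau)g$ is $\partial_s\big(s^\tau g(sx_1,x_2-\lambda^{-1}\log s)\big)$.
\end{proof}

Thus $E:=(i\lambda)^{-1}E_{1/2}$ inverts $Q$ on $\CI(Y_a)$. Its adjoint $E^*$ inverts $Q$ on $\mathscr E'(Y_a)$ and, by the case $k=0$, maps measures to measures.

We turn to the singular solutions. For $f\in\DD(\Sd)$ define, as a Fourier transform in $\xi_1$,
\begin{equation}\label{R}
Rf(x):=|2\pi\lambda|^{-1/2}\int_0^\infty e^{ix_1\xi_1}f(x_2-\lambda^{-1}\log\xi_1)\,\xi_1^{-1/2}\,d\xi_1 .
\end{equation}
Write $\nu=\sgn x_1$. For real $\mu$ we have
$(2\pi)^{-1/2}\int_0^\infty e^{ix_1\xi_1}\xi_1^{-1/2-i\mu}d\xi_1=\gamma_\nu(\mu)|x_1|^{-1/2+i\mu}$
in $\DD(\RR)$, see \cite[Example 7.1.17]{H1}, where
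\begin{equation}\label{gamma}
\gamma_\nu(\mu):=\frac{\Gamma(\frac12-i\mu)}{\sqrt{2\pi}}\,e^{\nu(i\pi/4+\pi\mu/2)},\qquad
|\gamma_\nu(\mu)|^2=\frac{e^{\nu\pi\mu}}{2\cosh\pi\mu}.
\end{equation}
We also write $\gamma_\nu$ for the Fourier multiplier $\gamma_\nu(D/\lambda)$. Expanding $f$ in Fourier series gives
\begin{equation}\label{Rx}
Rf(x)=|\lambda x_1|^{-1/2}(\gamma_\nu f)(x_2+\lambda^{-1}\log|x_1|),\qquad
\sum_{\nu=\pm1}\gamma_\nu^*\gamma_\nu=I .
\end{equation}
For $f\in H^s(\Sd)$ this holds on all of $Y$, in $L^1_{\rm loc}(\RR;H^s(\Sd))$.

\begin{lemm}\label{solutions}
Let $f\in\DD(\Sd)$.
\begin{enumerate}
\item $QRf=0$ and $\WF(Rf)\subset\Xi$.
\item If $f$ is smooth, then $Rf\in I^{-1/2}(\Lambda_0)$. If $Rf$ is smooth near $\{|x_1|=1\}$, then $f$ is smooth.
\item If $Rf$ is square integrable near $\{x_1=0\}$, then $f=0$.
\item If $v\in\DD(Y_a)$, $Qv\in\CI(Y_a)$ and $\WF(v)\subset\Xi$, then $v-Rh\in\CI(Y_a)$ for some $h\in\DD(\Sd)$.
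\end{enumerate}
\end{lemm}

\begin{proof}
(1) The coefficient of $e^{ikx_2}$ in $Rf$ is homogeneous of degree $-\frac12+ik/\lambda$ in $x_1$, so $QRf=0$. Hence $q=0$ on $\WF(Rf)$, which excludes $\xi_1=0$. The Fourier transform of $Rf$ is supported in $\xi_1\ge0$, which excludes $\xi_1<0$ by \cite[Lemma 8.1.7]{H1}.

(2) For smooth $f$ the amplitude in \eqref{R} is a symbol of order $-\frac12$ for large $\xi_1$, and bounded $\xi_1$ contribute a smooth function. The second claim follows from \eqref{Rx}.

(3) This follows from \eqref{Rx}, since $|x_1|^{-1}$ is not integrable on either side of $0$.

(4) Subtracting the smooth function $EQv$, we may assume $Qv=0$. On each component of $Y_a$ write $v=\sum v_k(x_1)e^{ikx_2}$. Then $(x_1\partial_{x_1}+\frac12-ik/\lambda)v_k=0$, so $v_k$ is a combination of the two distributions $(x_1\pm i0)^{-1/2+ik/\lambda}$ \cite[\S3.2]{H1}. Only the upper sign occurs, because $\WF(v_k)\subset\{\xi_1>0\}$. Thus $v_ke^{ikx_2}=c_kR(e^{ik\,\cdot})$ with $c_k\in\CC$.

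In the coordinates $x_1$ and $y=x_2+\lambda^{-1}\log|x_1|$ on $\{0<\nu x_1<a\}$ we have $V=x_1\partial_{x_1}$. So there $v=|\lambda x_1|^{-1/2}h_\nu(y)$ with $h_\nu\in\DD(\Sd)$, and the Fourier coefficients of $h_\nu$ are $\gamma_\nu(k/\lambda)c_k$. The distribution $h:=\sum_\nu\gamma_\nu^*h_\nu$ has coefficients $c_k$, hence $v=Rh$.
\end{proof}

\section{Normal forms}\label{nf}

\begin{lemm}\label{classical}
With $\lambda=\lambda^\pm$ in \eqref{model}, there is a homogeneous diffeomorphism $\Phi_\pm:\Xi\to\Sigma\setminus\Lambda^\mp$ taking $\Lambda_0$ to $\Lambda^\pm$ and $H_q$ to a positive multiple of $H_p$. For each $a<\infty$ and small $\epsilon>0$, its restriction to $\Xi_a$ extends to a homogeneous canonical transformation on
\[
U_{a,\epsilon}:=\{|x_1|<a,\ |q|<\epsilon\xi_1\},
\]
and $q=e\,\Phi_\pm^*p$ there, with $e>0$ smooth and homogeneous of degree $1$.
\end{lemm}

\begin{proof}
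\textbf{Step 1.} Fix a cycle. Choose an $\mathbb S^1$-valued function $x_2$ near it which restricts to a diffeomorphism on the cycle and increases along $X$. Multiply $X$ by a positive function so that $Xx_2=1$ near the cycle. Then $e^{2\pi X}$ is the Poincar\'e map of $\{x_2=0\}$. Its derivative is positive because the surface is orientable. By Sternberg's theorem it reads $w\mapsto e^{-2\pi\lambda}w$ in some parametrization $\rho(w)$ of a short arc of $\{x_2=0\}$.

Give the point $e^{tX}\rho(w)$, $t\in\RR$, the coordinates $(x_1,x_2)=(e^{-\lambda t}w,\ t\bmod2\pi)$. Two pairs $(t,w)$ and $(t',w')$ give the same point exactly when $(t',w')=(t-2\pi n,e^{-2\pi n\lambda}w)$ for some $n\in\ZZ$, that is, exactly when they give the same coordinates. We obtain a diffeomorphism from the whole basin of attraction, or of repulsion, onto $\RR\times\mathbb S^1$, in which $X=\partial_{x_2}-\lambda x_1\partial_{x_1}$.

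The basins of the cycles of one type are disjoint and fill the complement of the cycles of the other type. In particular the complement of all cycles has two components for each attracting cycle, and also two for each repelling one. So there is the same number $d$ of each.

\textbf{Step 2.} The canonical one-form $\alpha$ of $T^*M$ annihilates $H_p$ and the radial vector field. Its pullback $\alpha|_\Sigma$ has no zeros, since $H_p$ is nowhere radial. Over a basin we therefore have
\[
\alpha|_\Sigma=\xi_1(dx_1+\lambda x_1\,dx_2)
\]
for a nonvanishing function $\xi_1$, homogeneous of degree $1$. Changing the sign of $x_1$ if necessary, $\xi_1>0$. The right side is also the pullback of the canonical one-form of $T^*Y$ to $\Xi$. So the coordinates $(x_1,x_2,\xi_1)$ define a diffeomorphism $\Phi=\Phi_\pm$ preserving these forms. It preserves the kernels of their differentials, which are spanned by $H_q$ and $H_p$. Both fields increase $x_2$, so the factor between them is positive.

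\textbf{Step 3.} Extend $\xi_1\circ\Phi^{-1}$ to a function $\ell$, homogeneous of degree $1$, near $\Phi(\Xi)$. Since $H_q\xi_1=\lambda\xi_1\ne0$, we have $H_p\ell\ne0$ on $\Phi(\Xi)$. Hence $H_{\xi_1}$ is transversal to $\Xi$ and $H_\ell$ is transversal to $\Sigma$. Extend $\Phi$ by
\[
\Phi(e^{sH_{\xi_1}}\rho):=e^{sH_\ell}\Phi(\rho),\qquad \rho\in\Xi_{a+1}.
\]
By compactness modulo dilations, this is a diffeomorphism onto an open cone when $|s|$ is small. The flow of $H_\ell$ preserves $\alpha$ and $\ell$, and $\alpha(H_\ell)=\ell$. The same holds for $\xi_1$ on $T^*Y$. So in the coordinates $(\rho,s)$ both canonical one-forms equal $\Phi^*(\alpha|_\Sigma)+\xi_1ds$, and $\Phi$ is canonical. Finally $q$ and $\Phi^*p$ both vanish simply at $s=0$, and their ratio is positive there by Step 2.
\end{proof}

\Remark
Step 1 may be started from any coordinates near the cycle in which $X$ is a positive multiple of $\partial_{x_2}-\lambda x_1\partial_{x_1}$. Thus every choice of normal form coordinates is allowed in Theorem \ref{theorem2}.

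\begin{prop}\label{normal}
For each $a<\infty$ there is a Fourier integral operator $A_\pm:\DD(Y)\to\DD(M)$ of order $\frac12$, with compactly supported kernel, associated to an extension of $\Phi_\pm$ as in Lemma \ref{classical}, which is elliptic on the closure of $\Xi_a$ and satisfies
\begin{equation}\label{APA}
\WF(A_\pm^*PA_\pm-Q)\cap\Xi_a=\emptyset .
\end{equation}
\end{prop}

\begin{proof}
Extend $\Phi_\pm$ to $U_{a+2,2\epsilon}$. This set retracts onto a union of circles, so the Maslov bundle of the graph of $\Phi_\pm$ is trivial as a complex line bundle. Hence there is a classical $A$ of order $\frac12$ with $|\sigma(A)|^2=e$ on $U:=U_{a+1,\epsilon}$. We compute with full symbols on $U$. By Egorov's theorem, the following holds with $k=0$:
\begin{equation}\label{induction}
A^*PA=Q+N,\qquad N\text{ classical of order }-k .
\end{equation}
We show how to pass from $k$ to $k+1$.

The principal symbol $r$ of $N$ is real, by self-adjointness. Write $r|_\Xi=\lambda\xi_1^{-k}g(x)$. On functions of $(x,\xi_1)$ we have $H_q=\lambda(\xi_1\partial_{\xi_1}-V)$. If $k\ge1$, put $b:=\xi_1^{-k}E_kg$. If $k=0$, write $g=\beta+Vg_0(x_2)+x_1g_1(x)$, where $\beta$ is the mean of $g(0,\cdot)$ on each circle, and put
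\[
b:=g_0+x_1E_1g_1-\beta\log\xi_1 .
\]
In both cases $b$ is real and $H_qb=-r$ on $\Xi\cap U$, by Lemma \ref{inverse} and the identity $Vx_1=x_1(V+1)$.

The function $e^{ib}$ is an elliptic symbol of order $0$. For $k=0$ it is homogeneous of imaginary degree, and for $k\geq1$ it is classical. Let $J:=\Op(e^{ib})$. Then $J-I$ has order $-k$ and $J^*J-I$ has order $-k-1$. So
\[
J^*(Q+N)J-Q=(J^*J-I)Q+J^*[Q,J]+J^*NJ
\]
is classical of order $-k$, with principal symbol $H_qb+r$ modulo a multiple of $q$. This symbol is real and vanishes on $\Xi$, so it equals $-2cq$ with $c$ real and homogeneous of degree $-k-1$. Replacing $A$ by $AJ(I+\Op(c))$ gives \eqref{induction} with $k+1$.

The $k$th correcting factor differs from $I$ by an operator of order $-k$, so the product of the factors converges asymptotically on $U$. We cut off its symbol outside a neighborhood of the closure of $\Xi_a$ to obtain $A_\pm$.
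\end{proof}

\section{Solutions up to smooth functions}\label{smooth}

The open cones $\Sigma_a^\pm:=\Phi_\pm(\Xi_a)$ exhaust $\Sigma\setminus\Lambda^\mp$. By compactness we can fix $a>1$ so that
\begin{equation}\label{cover}
\Sigma=\Sigma_1^+\cup\Sigma_a^-=\Sigma_a^+\cup\Sigma_1^- .
\end{equation}
In particular the image of $\mathbf j^\pm$ lies in $\Sigma_a^\mp$. Take $A_\pm$ from Proposition \ref{normal}, and let $B_\pm$, of order $-\frac12$, be a microlocal inverse of $A_\pm$ near $\Xi_a$. By \eqref{APA} and the ellipticity of $A_\pm^*$, all distributions $v$ and $g$ satisfy
\begin{equation}\label{transfer}
PA_\pm v\equiv g\ \text{ on }\Sigma_a^\pm\quad\Longleftrightarrow\quad Qv\equiv A_\pm^*g\ \text{ on }\Xi_a .
\end{equation}
Here and below, model operators used with $A_\pm$ or $B_\pm$ have $\lambda=\lambda^\pm$.

Put
\[
W^\pm:=A_\pm R:\DD(\Sd)\to\DD(M),\qquad \mathcal N:=\{u\in\DD(M):Pu\in\CI(M)\}.
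\]
Elements of $\mathcal N$ have wavefront set in $\Sigma$. By Lemma \ref{solutions} and \eqref{transfer}, $\WF(W^\pm f)\subset\Sigma$ and $PW^\pm f\equiv0$ on $\Sigma_a^\pm$. For smooth $f$ it follows that $W^\pm f\in I^0(\Lambda^\pm)\cap\mathcal N$, and \eqref{R} gives
\begin{equation}\label{symbol}
\sigma(W^\pm f)=f(x_2-\lambda^{-1}\log\xi_1)\,\sigma(W^\pm1).
\end{equation}
Thus $f$ is the principal symbol on $\Lambda^\pm\cap\{\xi_1=1\}$, measured against the nonvanishing solution $\sigma(W^\pm1)$ of the transport equation. This is the parametrization of \cite[\S5, \S8]{W}.

\begin{lemm}\label{data}
For $u\in\mathcal N$ there is a unique $G^\pm u\in\DD(\Sd)$ such that $u\equiv W^\pm G^\pm u$ on $\Lambda^\pm$. Moreover,
\begin{equation}\label{G}
B_\pm u-RG^\pm u\in\CI(Y_a),\qquad u\equiv W^\pm G^\pm u\ \text{ on }\Sigma_a^\pm .
\end{equation}
\end{lemm}

\begin{proof}
The distribution $v=B_\pm u$ has wavefront set in $\Xi$, and $A_\pm v\equiv u$ on $\Sigma_a^\pm$. By \eqref{transfer}, $Qv\in\CI(Y_a)$. Lemma \ref{solutions}(4) gives \eqref{G}. If $W^\pm f\equiv0$ on $\Lambda^\pm$, then $Rf$ is smooth near $\{x_1=0\}$, and $f=0$ by Lemma \ref{solutions}(3).
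\end{proof}

By uniqueness the maps $G^\pm$ are linear and vanish on $\CI(M)$, and
\begin{equation}\label{GW}
G^\pm W^\pm f=f,\qquad G^\mp W^\pm f=0,\qquad f\in\CI(\Sd).
\end{equation}

\begin{lemm}\label{regular}
For $u\in\mathcal N$ the following are equivalent: $G^-u$ is smooth; $G^+u$ is smooth; $\WF(u)\subset\Lambda^-\cup\Lambda^+$. When they hold,
\begin{equation}\label{decomposition}
u-W^-G^-u-W^+G^+u\in\CI(M).
\end{equation}
\end{lemm}

\begin{proof}
If $u\equiv0$ on the image of $\mathbf j^\pm$, then $G^\pm u$ is smooth, by \eqref{G} and Lemma \ref{solutions}(2). This applies when $\WF(u)\subset\Lambda^-\cup\Lambda^+$. It also applies when $G^\mp u$ is smooth, for then $u\equiv0$ on $\Sigma_a^\mp\setminus\Lambda^\mp$. If both $G^-u$ and $G^+u$ are smooth, the distribution in \eqref{decomposition} belongs to $\mathcal N$ and is $\equiv0$ on $\Sigma_a^-\cup\Sigma_a^+=\Sigma$. So it is smooth, and $\WF(u)\subset\Lambda^-\cup\Lambda^+$.
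\end{proof}

\begin{lemm}\label{eigen}
$\mathscr A$ is a finite dimensional subspace of $\CI(M)$.
\end{lemm}

\begin{proof}
If $u\in\mathscr A$, then $B_\pm u\in L^2$. So $G^\pm u=0$ by \eqref{G} and Lemma \ref{solutions}(3), and $u$ is smooth by \eqref{decomposition}. A closed subspace of $L^2(M)$ contained in $H^1(M)$ has finite dimension, by the closed graph and Rellich theorems.
\end{proof}

The orthogonal projection $\Pi:\DD(M)\to\DD_\perp$ is therefore well defined. It satisfies $P\Pi=P$ and changes a distribution only by a smooth function.

Next we solve the inhomogeneous equation, one chart at a time.

\begin{lemm}\label{parametrix}
\begin{enumerate}
\item If $g\in\DD(M)$ and $g\equiv0$ on $\Sigma_a^-$, there is $u$ with $Pu-g\in\CI$ and $u\equiv0$ on $\Lambda^-$. If also $g\in H^{1/2}$, we can take $u\in H^{-2}$.
\item If $g\in H^4(M)$, there are $u_1\in H^1$ and $u_2\in H^{-2}$ with $P(u_1+u_2)-g\in\CI$ and $u_2\equiv0$ on $\Lambda^-$.
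\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $\chi=\chi(x_1)\in\CI_c((-a,a))$ equal $1$ on $[-1,1]$, and put $v:=E^*\chi A_+^*g\in\mathscr E'(Y_a)$. By \eqref{cover}, $\WF(g)\cap\Sigma\subset\Sigma_1^+$. So $Qv=\chi A_+^*g\equiv A_+^*g$ on $\Xi_a$, and $PA_+v\equiv g$ on $\Sigma_a^+$. On the rest of $\Sigma$, which includes $\Lambda^-$, both $A_+v$ and $g$ are $\equiv0$. Thus $\WF(g-PA_+v)$ lies in the elliptic set of $P$. Let $P'\in\Psi^0(M)$ be an elliptic parametrix of $P$ near this wavefront set, and take
\[
u:=A_+v+P'(g-PA_+v).
\]
If $g\in H^{1/2}$, then $\chi A_+^*g\in L^2$. So $v$ is a compactly supported measure, $v\in H^{-3/2}$, and $u\in H^{-2}$.

(2) We have $A_-^*g\in H^{7/2}\subset C^2(Y)$. Hence $EA_-^*g\in C^2(Y)$ and $u_1:=A_-EA_-^*g\in H^{3/2}$. By \eqref{transfer}, part (1) applies to $g-Pu_1$ and gives $u_2$.
\end{proof}

\section{Boundary pairing formula}\label{boundary}

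Whenever the pairings make sense, put $\mathcal B(u,v):=\langle Pu,v\rangle-\langle u,Pv\rangle$. This vanishes if $u\in H^s$ and $v\in H^{-s}$ for some $s$. By \eqref{adjoint} it also vanishes if $\WF(u)\cap\WF(v)=\emptyset$.

\begin{prop}\label{pairing}
If $u,v\in\mathcal N$ and $G^\pm v$ are smooth, then
\begin{equation}\label{bdry}
i\mathcal B(u,v)=\langle G^+u,G^+v\rangle-\langle G^-u,G^-v\rangle .
\end{equation}
\end{prop}

\begin{proof}
Both sides vanish for smooth $v$. By \eqref{decomposition} we may therefore take $v=A_\pm\chi Rf$, where $f$ is smooth and $\chi=\chi(x_1)\in\CI_c(\RR;\RR)$ equals $1$ near $0$. Since $\WF(v)\subset\Lambda^\pm$, we may replace $u$ on the left by $A_\pm Rh$, $h:=G^\pm u$. Now \eqref{adjoint} moves $A_\pm$ across the pairings. By \eqref{APA} and \eqref{adjoint}, the self-adjoint operator $A_\pm^*PA_\pm-Q$ contributes nothing to their difference. Using $QR=0$ and \eqref{Rx}, we get
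\begin{align*}
\mathcal B(u,v)&=\langle QRh,\chi Rf\rangle-\langle Rh,Q\chi Rf\rangle=-\langle Rh,\,i\lambda x_1\chi'Rf\rangle\\
&=\pm i\sum_{\nu}\langle\gamma_\nu h,\gamma_\nu f\rangle\int_{\nu x_1>0}\nu\chi'(x_1)\,dx_1=\mp i\langle h,f\rangle .
\end{align*}
By \eqref{GW} this is \eqref{bdry}.
\end{proof}

\begin{lemm}\label{unique}
If $Pu=0$ and one of $G^\pm u$ vanishes, then $u\in\mathscr A$.
\end{lemm}

\begin{proof}
By Lemma \ref{regular} both $G^\pm u$ are smooth. By \eqref{bdry} with $v=u$ they have equal norms, so both vanish. By \eqref{decomposition}, $u$ is smooth.
\end{proof}

\section{Scattering matrix}\label{sm}

The following proposition takes the place of the limiting absorption principle.

\begin{prop}\label{solve}
If $g\in\CI(M)$ is orthogonal to $\mathscr A$, there is $u\in\DD(M)$ with $Pu=g$ and $G^-u=0$.
\end{prop}

\begin{proof}
With the graph norm,
\[
\mathcal X:=\{u\in H^{-2}:\ Pu\in H^4,\ \ \mathcal B(u,W^-f)=0\text{ for all }f\in\CI(\Sd)\}
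\]
is a Hilbert space. Since $W^-f\in H^{-1}$ and $\WF(W^-f)\subset\Lambda^-$, it contains $\CI(M)$, $W^+\CI(\Sd)$, and the sums $u_1+u_2$ of Lemma \ref{parametrix}(2). By that lemma the map
\[
\mathcal X\oplus H^5\to H^4,\qquad (u,h)\mapsto Pu+h
\]
is onto, so it has a bounded right inverse $(K_0,K_1)$. Then $PK_0=I-K_1$, and $K_1$ is compact on $H^4$. Hence $P\mathcal X$ contains a closed subspace of finite codimension, and is itself closed in $H^4$.

Suppose $v\in H^{-4}$ annihilates $P\mathcal X$. Testing on $P\CI(M)$ gives $Pv=0$. Testing on $PW^+f$ then gives $\mathcal B(v,W^+f)=0$ for all smooth $f$, so $G^+v=0$ by \eqref{bdry}. By Lemma \ref{unique}, $v\in\mathscr A$.

It follows that $g=Pu$ for some $u\in\mathcal X$. Then $u\in\mathcal N$, and $G^-u=0$ by \eqref{bdry} and the definition of $\mathcal X$.
\end{proof}

\begin{prop}\label{poisson}
Let $\mathcal K:=\{u\in\DD_\perp:Pu=0\}$. The maps $G^\pm:\mathcal K\to\DD(\Sd)$ are bijective and take $\mathcal Z$ onto $\CI(\Sd)$.
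\end{prop}

\begin{proof}
Injectivity follows from Lemma \ref{unique}. Given $f\in\DD(\Sd)$, Lemma \ref{parametrix}(1) with $g=PW^-f$ gives $w$ such that $u_0:=W^-f-w\in\mathcal N$ and $G^-u_0=f$. The function $Pu_0$ is orthogonal to $\mathscr A$, because $\mathscr A\subset\CI(M)$. Proposition \ref{solve} gives $w'$ with $Pw'=Pu_0$ and $G^-w'=0$. Then $u:=\Pi(u_0-w')\in\mathcal K$ and $G^-u=f$.

Lemma \ref{parametrix} and Proposition \ref{solve} did not use the signs of $\lambda^\pm$, so they hold with $+$ and $-$ exchanged. Hence $G^+$ is onto as well. By Lemma \ref{regular}, an element $u$ of $\mathcal K$ lies in $\mathcal Z$ exactly when either of $G^\pm u$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1}]
Let $H_0^\pm f$ be the class of $\Pi W^\pm f$ in $\mathcal D^\pm$, and put
\[
\mathbf S:=G^+\circ(G^-|_{\mathcal K})^{-1}:\DD(\Sd)\to\DD(\Sd).
\]
The map $H_0^\pm$ is injective by \eqref{GW}. If $u$ represents an element of $\mathcal D^\pm$, then $G^\mp u=0$. By Lemma \ref{regular}, $G^\pm u$ is smooth and $u\in H_0^\pm G^\pm u$. This proves (1).

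By \eqref{GW} and Lemma \ref{regular}, an element $u$ of $\mathcal Z$ lies in $H_0^-f^-+H_0^+f^+$ if and only if $f^\pm=G^\pm u$. Together with Proposition \ref{poisson}, this gives (2), (3) and (4), and shows that $\mathbf S$ is a bijection of $\CI(\Sd)$.

Finally, \eqref{bdry} for $u\in\mathcal K$ and $v\in\mathcal Z$ reads
\begin{equation}\label{unitary}
\langle\mathbf Sf,\mathbf Sh\rangle=\langle f,h\rangle,\qquad f\in\DD(\Sd),\quad h\in\CI(\Sd).
\end{equation}
So $\mathbf S$ is an isometric bijection of a dense subspace of $L^2(\Sd)$, which gives (5).
\end{proof}

\section{Microlocal structure of the scattering matrix}\label{fio}

The role of $\mathbf T=\mathbf T^\pm$ is to cancel the oscillation of the Gamma function in \eqref{gamma}.

\begin{lemm}\label{multiplier}
The operators $m_\nu:=\gamma_\nu\mathbf T$ belong to $\Psi^0(\Sd)$, and
\[
\WF(m_\nu)\subset\{(y,\eta):\nu\eta/\lambda>0\},\qquad \sum_\nu m_\nu^*m_\nu=I .
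\]
\end{lemm}

\begin{proof}
By Stirling's formula, which may be differentiated, $\psi(\mu):=\Gamma(\frac12-i\mu)/\Gamma(1-i\mu)$ is a nonvanishing elliptic symbol of order $-\frac12$ on $\RR$. By \eqref{gamma},
\[
\gamma_\nu(\mu)e^{-i\theta(\mu)}=-ie^{i\nu\pi/4}\,(1+e^{-2\pi\nu\mu})^{-1/2}\,\psi(\mu)/|\psi(\mu)| .
\]
This is a symbol of order $0$, rapidly decreasing with its derivatives as $\nu\mu\to-\infty$. The last identity follows from \eqref{Rx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
\textbf{Step 1. A formula for $\mathbf S_{\rm rel}$.} In the chart of the attracting cycles, put
\[
Lv:=|\lambda|^{1/2}\sum_\nu m_\nu^*\big(v|_{x_1=\nu}\big).
\]
This is defined when $\xi_2\neq0$ on the part of $\WF(v)$ over $\{|x_1|=1\}$. By \eqref{Rx} and Lemma \ref{multiplier}, $LR\mathbf T^+=I$.

The image $\Theta$ of $\mathbf j^+$ lies in $\Sigma_a^+\cap(\Sigma_a^-\setminus\Lambda^-)$. Choose $C\in\Psi^0(M)$ microlocally equal to $I$ near $\Theta$, with $\WF(C)$ in a small conic neighborhood of $\Theta$. Then $\WF(C)\cap\Sigma\subset\Sigma_a^-$. On $\WF(C)$ we also have $x_1\ne0$ in the chart $\Phi_-$ and $\xi_2\ne0$ in the chart $\Phi_+$.

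Given $f\in\DD(\Sd)$, take $u\in\mathcal K$ with $G^-u=\mathbf T^-f$, so that $G^+u=\mathbf T^+\mathbf S_{\rm rel}f$. Modulo $\CI(\Sd)$,
\[
\mathbf S_{\rm rel}f=LB_+u=LB_+Cu=Ff,\qquad F:=L\,(B_+CA_-)\,R\mathbf T^- .
\]
The first and third equalities are \eqref{G} in the two charts. The second holds because $B_+(I-C)u$ is smooth near $\{|x_1|=1\}$.

Thus $\mathbf S_{\rm rel}-F$ maps $\DD(\Sd)$ to $\CI(\Sd)$. By \eqref{unitary}, $\mathbf S$ is weakly continuous on $\DD(\Sd)$. The closed graph theorem shows that $\mathbf S_{\rm rel}-F$ is bounded from $H^{-n}$ to $H^n$ for all $n$, so it has a smooth kernel.

\textbf{Step 2. The three factors of $F$.} The middle factor has order $0$ and is associated to $\Phi_+^{-1}\Phi_-$. By the choice of $C$, we need $R\mathbf T^-$ only where $x_1\neq0$, and $L$ only where $\xi_2\ne0$.

By \eqref{Rx}, on $\{\nu x_1>0\}$ the operator $R\mathbf T^-$ consists of $m_\nu$, the pullback by the submersion $x\mapsto x_2+\lambda^{-1}\log|x_1|$, and a smooth factor. It is therefore a Fourier integral operator of order $-\frac14$. By Lemma \ref{multiplier} it relates $(z,\zeta)$ to the points
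\[
(x,\xi)\in\Xi,\qquad x_2+\lambda^{-1}\log|x_1|=z,\qquad \xi_2=\zeta .
\]
These points form the integral curve of $H_q$ through $\Phi_-^{-1}\mathbf j^-(z,\zeta)$.

Where $\xi_2\ne0$, restriction to $\{x_1=\nu\}$ is a Fourier integral operator of order $\frac14$, relating $(\nu,y,\xi_1,\eta)$ to $(y,\eta)$; see \cite[\S5.1]{D}.

The canonical relations of $(B_+CA_-)R\mathbf T^-$ and of $L$ project diffeomorphically onto open subsets of the hypersurfaces $\Xi$ and $\{|x_1|=1\}$ of $T^*Y$. These hypersurfaces are transversal, since $H_q$ is tangent to $\Xi$ and $H_qx_1=-\lambda x_1$. So the composition is transversal. It is proper and injective because each integral curve of $H_q$ in $\Xi\setminus\Lambda_0$ crosses $\{|x_1|=1\}$ exactly once. Hence $F$ is a Fourier integral operator of order $\frac14+0-\frac14=0$. It relates $(z,\zeta)$ to $(y,\eta)$ exactly when $\mathbf j^-(z,\zeta)$ and $\mathbf j^+(y,\eta)$ lie on one bicharacteristic.

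Each bicharacteristic in $\Sigma\setminus(\Lambda^-\cup\Lambda^+)$ crosses the images of $\mathbf j^-$ and $\mathbf j^+$ once and transversally. So this relation is the graph of a canonical transformation of $T^*\Sd\setminus0$.
\end{proof}

\end{document}
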